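\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Pbb{\mathbb{P}}
\def\Bp{\mathbb{B}_+}
\def\Xb{\overline{X}}
\newcommand\hhat{\hat{h}}
\DeclareMathOperator{\ddc}{dd^c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp*}{Hypothesis (H1)}

\title[Stable marked points of hyperbolic automorphisms]{Stable marked points of families of hyperbolic automorphisms: a short proof of the gap and sparsity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an algebraic family of positive entropy automorphisms of smooth complex projective varieties, with nef eigendivisors for $f$ and $f^{-1}$ whose sum is big. Y.~Zhang proved that, outside an invariant subvariety, marked points of small canonical height have height zero. He also proved that the marked points of height zero are not Zariski dense, provided that saddle periodic points are Zariski dense and the family is not birationally isotrivial.

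We give a short proof of this theorem which needs no assumption on periodic points. It rests on an elementary property of plurisubharmonic functions, and the only parameter space it uses is a projective space. The canonical height is obtained as the mass of a Green current, over a base of any dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Over the function field of a complex variety, a set of points of bounded height is usually infinite. It is therefore not clear that points of canonical height zero are rare, nor that the positive values of a canonical height stay away from zero. For non-isotrivial maps of $\Pbb^1$, both facts are due to Benedetto \cite{Benedetto} for polynomials and to Baker \cite{Baker} in general, and DeMarco \cite{DeMarco} connected them with the stability of marked points. In higher dimension, Chatzidakis and Hrushovski \cite{CH} studied orbits of bounded height by model theory. Gauthier and Vigny described the points of height zero for polarized endomorphisms \cite{GV} and for H\'enon maps \cite{GVhenon} by complex dynamics, and Zhang \cite{ZhangGap} obtained a height gap for endomorphisms of projective spaces.

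Automorphisms of positive entropy are never polarized. Their canonical heights were constructed over number fields by Silverman \cite{Silverman}, Kawaguchi \cite{Kawaguchi}, and Lesieutre and Satriano \cite{LS}, and the function field theory is due to Zhang \cite{Zhang}. Our purpose is to give a simpler proof of his main result \cite[Theorem 1.2]{Zhang}, stated below as Theorem~\ref{thm:main}. We prove along the way all the properties of heights and currents that we need, and no result of \cite{Zhang} is assumed.

\subsection{Definitions and notation}

\subsubsection*{Families}
Let $\pi\colon\Xb\to B$ be a surjective morphism of smooth complex projective varieties, with $b\coloneqq\dim B\geq1$. Let $\Lambda\subset B$ be a dense Zariski open set over which $\pi$ is flat with smooth irreducible fibers $X_t$, and put $X\coloneqq\pi^{-1}(\Lambda)$. We write $K\coloneqq\C(B)$, and a subscript $\eta$ denotes restriction to the generic fiber $X_\eta$, which is a variety over $K$.

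Let $f$ be an automorphism of $X$ with $\pi\circ f=\pi$, whose restrictions $f_t$ to the fibers have positive entropy. We call $(\pi,f)$ a \emph{family of hyperbolic automorphisms}. The first dynamical degree of $f_t^{\pm1}$ is denoted by $\lambda_\pm$; we will only use that $\lambda_\pm>1$. The family is \emph{birationally isotrivial} if $f_{t_1}$ and $f_{t_2}$ are birationally conjugate for all $t_1,t_2$ in some dense Zariski open subset of $\Lambda$.

\subsubsection*{The hypothesis}
The first hypothesis of \cite{Zhang} is in force throughout the paper.

\begin{hyp*}
There are $\R$-divisors $D^+$ and $D^-$ on $\Xb$ with $(f^{\pm1})^*D^\pm\sim_\R\lambda_\pm D^\pm$ on $X$. On each fiber $X_t$, $t\in\Lambda$, they are nef and their sum $D\coloneqq D^++D^-$ is big.
\end{hyp*}

After a base change, it holds for families of surfaces and of hyperk\"ahler varieties \cite{Kawaguchi,LS}. The second hypothesis (H2) of \cite{Zhang} asks that the saddle periodic points of the maps $f_t$ be Zariski dense in $X$. We do not assume it.

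\subsubsection*{Marked points}
A \emph{marked point} is a rational section $\sigma$ of $\pi$, or equivalently a point of $X_\eta(K)$. Let $\Lambda_\sigma$ be the set of $t\in\Lambda$ at which $\sigma$ is regular; note that $\Lambda_{f\circ\sigma}=\Lambda_\sigma$. The \emph{image} of $\sigma$ is $\sigma(\Lambda_\sigma)$, and $\sigma\subset Y$ means that the image lies in $Y$. Two marked points \emph{meet} if their images intersect.

\subsection{Height functions}
Fix an ample divisor $M$ on $B$. For an $\R$-divisor $L$ on $\Xb$, put
\[
h_L(\sigma)\coloneqq\overline{\sigma(\Lambda_\sigma)}\cdot L\cdot(\pi^*M)^{b-1},\qquad h^\pm\coloneqq h_{D^\pm}.
\]
This number is linear in $L$ and depends only on its class. It is non-negative if $L$ is ample, or if $L$ is effective and $\sigma\not\subset\supp L$. Replacing $M$ by a multiple rescales all heights by the same factor, so we take $M$ very ample. We also fix an embedding $\Xb\subset\Pbb^N$, with hyperplane section $A$.

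The \emph{canonical heights} are
\[
\hhat_f^\pm(\sigma)\coloneqq\lim_{n\to+\infty}\lambda_\pm^{-n}h^\pm(f^{\pm n}\circ\sigma),\qquad \hhat_f\coloneqq\hhat_f^++\hhat_f^-.
\]
The limits exist and are non-negative by Proposition~\ref{prop:height}. We say that $\sigma$ is \emph{stable} if $\hhat_f(\sigma)=0$. Finally, $\Bp$ denotes the Zariski closure in $X$ of the augmented base locus of $D_\eta$.

\begin{thm}[cf.\ Lemma~\ref{lem:base} and Propositions~\ref{prop:gap} and~\ref{prop:sparse}]\label{thm:main}
Let $(\pi,f)$ be a family of hyperbolic automorphisms satisfying \textup{(H1)}. Then $\Bp$ is a proper Zariski closed subset of $X$ with $f(\Bp)=f^{-1}(\Bp)=\Bp$, and the following hold.
\begin{enumerate}
\item There is $\varepsilon_f>0$ such that every marked point $\sigma\not\subset\Bp$ with $\hhat_f(\sigma)<\varepsilon_f$ is stable. Moreover, for $\sigma\not\subset\Bp$,
\[
\hhat_f(\sigma)=0\iff\hhat_f^+(\sigma)=0\iff\hhat_f^-(\sigma)=0.
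\]
\item If the images of the stable marked points have Zariski dense union in $X$, then the family is birationally isotrivial.
\end{enumerate}
\end{thm}

In \cite{Zhang}, assertion (2) is proved under (H1) and (H2). We derive it from the following finiteness statement, which takes the place of the saddle points.

\begin{thm}[cf.\ Proposition~\ref{prop:meet}]\label{thm:meet}
A stable marked point meets only finitely many stable marked points not contained in $\Bp$.
\end{thm}

As in \cite{Zhang}, Theorem~\ref{thm:main} has consequences for families of surfaces and for the Kawaguchi--Silverman conjecture over $K$. They are recorded in Corollaries~\ref{cor:surface} and~\ref{cor:KS}.

\subsection{Green currents}
Fix a K\"ahler form $\omega_B$ in $c_1(M)$, and normalize $\ddc$ so that $\ddc\log|z|$ is the Dirac mass at $0\in\C$.

\begin{thm}[cf.\ Propositions~\ref{prop:green} and~\ref{prop:height}]\label{thm:green}
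There are positive closed $(1,1)$-currents $T^\pm$ on $X$, with continuous local potentials, such that $(f^{\pm1})^*T^\pm=\lambda_\pm T^\pm$ and, for every marked point $\sigma$,
\[
\hhat_f^\pm(\sigma)=\int_{\Lambda_\sigma}\sigma^*T^\pm\wedge\omega_B^{b-1}.
\]
\end{thm}

The currents, and the formula when $b=1$, appear in \cite[Theorem 1.5]{Zhang}, where they are treated separately from Theorem~\ref{thm:main}. Here they come first, and they are used as follows. Consider a family of stable marked points $\sigma_c$, parameterized by a curve $C$, and pull $T^++T^-$ back to $C\times\Lambda$. The result is positive and vanishes on each slice $\{c\}\times\Lambda$, so it comes from a measure on $C$. If all the $\sigma_c$ meet a fixed stable marked point, this measure is zero. The curve $c\mapsto\sigma_c(t)$ then has degree zero with respect to $D$, which forces it to be constant unless the $\sigma_c$ lie in $\Bp$. This gives Theorem~\ref{thm:meet}. Hence at most one stable marked point passes through a general point of $X$. If they are dense, following them from one fiber to another gives the conjugacy.

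\subsection{Relation to earlier work}
The proof in \cite{Zhang} builds a special model after a base change, and a tower of resolutions for the iterates of $f$. It converts height bounds into degree bounds by an inequality of Siu type, works in Chow varieties and Hilbert schemes, and studies limit cycles near the stable and unstable manifolds of saddle points, following \cite{GVhenon}. The positivity of $T^\pm$ is obtained there from rigidity theorems of Cantat \cite{Cantat} and of Dinh and Sibony \cite{DS}. None of these tools is used below.

Several ideas are borrowed. The gap comes from a descending chain of closed sets, as in \cite{ZhangGap,Zhang}; only the space in which the chain lives is different, and it is close to the limited sets of \cite{CH}. The invariance of the augmented base locus is \cite[Lemma 2.16]{LS}. The series defining $T^\pm$ is Tate's classical one, and volume estimates for pull-backs of singular potentials are standard in complex dynamics, see e.g.\ \cite{Guedj}. The use of the Poincar\'e--Lelong formula to control degeneration is taken from \cite{Zhang}, and our cut-off functions are a smooth version of those in \cite{GV}. Finally, sections of height zero play the role of the leaves of the Betti foliation in \cite{CGHX}, and Proposition~\ref{prop:meet} is in the spirit of the rigidity lemma \cite[\S4]{MumfordAV}.

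\section{The augmented base locus}

The divisors $D_\eta^\pm$ are nef and $D_\eta$ is big, because this is so on all fibers over $\Lambda$. The \emph{augmented base locus} $\Bp(L)$ of a big $\R$-divisor $L$ on $X_\eta$ is the intersection of the sets $\supp F$, over all decompositions $L\sim_\R H+F$ into an ample $\R$-divisor $H$ and an effective $\R$-divisor $F$ \cite[Definition 1.2]{ELMNP}. It is a proper closed subset. It is unchanged when $L$ is multiplied by a positive number, and it can only shrink when a nef divisor is added to $L$.

\begin{lem}\label{lem:base}
The proper closed set $\Bp\subset X$ satisfies $f(\Bp)=\Bp$. There are $\delta>0$, an integer $m\geq1$, a non-zero section $s\in H^0(B,mM)$ vanishing on $B\setminus\Lambda$, and finitely many effective $\R$-divisors $E_i$ on $\Xb$, such that
\begin{equation}\label{eq:dec}
D+m\pi^*M\sim_\R\delta A+E_i\quad\text{for all }i,
\end{equation}
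and every marked point $\sigma\not\subset\Bp$ satisfies $\sigma\not\subset\supp E_i$ for some $i$. In particular,
\begin{equation}\label{eq:hA}
\delta\,h_A(\sigma)\leq h^+(\sigma)+h^-(\sigma)+mM^b\qquad\text{if }\sigma\not\subset\Bp.
\end{equation}
\end{lem}

\begin{proof}
We have $f_\eta^*D_\eta\sim_\R\lambda_-^{-1}D_\eta+(\lambda_+-\lambda_-^{-1})D_\eta^+$, and the last term is nef. Hence $f_\eta^{-1}(\Bp(D_\eta))=\Bp(f_\eta^*D_\eta)\subset\Bp(D_\eta)$. The same argument applies to $f^{-1}$, and taking closures gives $f(\Bp)=\Bp$.

By Noetherianity, finitely many decompositions $D_\eta\sim_\R H+F$ cut out $\Bp(D_\eta)$. Take $\delta>0$ so that each $H-\delta A_\eta$ is ample. An ample $\R$-divisor is a positive combination of very ample divisors, so it is $\R$-linearly equivalent to an effective one avoiding any given point. We thus get finitely many decompositions $D_\eta\sim_\R\delta A_\eta+F_i$, with $F_i$ effective and $\bigcap_i\supp F_i=\Bp(D_\eta)$.

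On $\Xb$ this reads $D\sim_\R\delta A+\overline{F_i}+V_i$, where no component of $V_i$ dominates $B$. For $m$ large, choose $s\neq0$ vanishing on $B\setminus\Lambda$ and such that all the $V_i+\pi^*\dv(s)$ are effective. The divisors $E_i\coloneqq\overline{F_i}+V_i+\pi^*\dv(s)$ have the required properties. Inequality \eqref{eq:hA} follows from $h_{E_i}(\sigma)\geq0$ for a suitable $i$ and from $h_{\pi^*M}(\sigma)=M^b$.
\end{proof}

\section{Green currents}

We use the Poincar\'e--Lelong formula together with the $\ddc$-lemma, in the following form \cite{Demailly}. Let $V=\sum a_jV_j$ be an $\R$-divisor on a smooth projective variety, let $s_j$ be a section defining $V_j$, and let $\theta$ be a smooth closed real $(1,1)$-form in $c_1(V)$. Then, for any choice of smooth hermitian metrics,
\begin{equation}\label{eq:PL}
\theta+\ddc\psi=[V],\qquad\text{where }\psi=\sum a_j\log\|s_j\|+(\text{a smooth function}).
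\end{equation}
For the section $s$ of Lemma~\ref{lem:base}, choose the metric so that $\rho\coloneqq-\log\|s\|$ satisfies $\rho\geq1$, and $\ddc\rho=m\omega_B$ on the Zariski open set $\{\rho<\infty\}\subset\Lambda$. Fix also smooth closed real $(1,1)$-forms $\omega^\pm$ on $\Xb$ in $c_1(D^\pm)$.

\begin{prop}\label{prop:green}
There are continuous functions $g^\pm$ on $X$ and a constant $C_0>0$ such that $|g^\pm|\leq C_0\,\rho\circ\pi$, and such that the currents $T^\pm\coloneqq\omega^\pm+\ddc g^\pm$ are positive and satisfy $(f^{\pm1})^*T^\pm=\lambda_\pm T^\pm$.
\end{prop}

\begin{proof}
Let $\varphi\colon X'\to\Xb$ be a birational morphism from a smooth projective variety, which is an isomorphism over $X$, such that $f\circ\varphi$ extends to a morphism $\varphi'\colon X'\to\Xb$. By (H1), the divisor $\lambda_+^{-1}\varphi'^*D^+-\varphi^*D^+$ is $\R$-linearly equivalent to a divisor $V$ supported over $B\setminus\Lambda$. By \eqref{eq:PL}, there is a smooth function $u$ on $X$ with
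\[
\lambda_+^{-1}f^*\omega^+=\omega^++\ddc u,\qquad |u|\leq\mathrm{const}\cdot\rho\circ\pi.
\]
The bound holds because $s\circ\pi\circ\varphi$ vanishes on each component of $V$. Put
\[
g^+\coloneqq\sum_{n\geq0}\lambda_+^{-n}\,u\circ f^n.
\]
For $U\Subset\Lambda$ open, $\pi^{-1}(U)$ is $f$-invariant and relatively compact in $X$, so the series converges uniformly on it. The bound on $g^+$ follows from $\pi\circ f=\pi$, and $f^*T^+=\lambda_+T^+$ follows from $g^+=u+\lambda_+^{-1}g^+\circ f$. We define $g^-$ in the same way from $f^{-1}$.

It remains to prove positivity. By \eqref{eq:dec} and \eqref{eq:PL}, there is a function $\psi$ on $X$ such that
\[
T^++T^-+m\pi^*\omega_B+\ddc\psi\geq0.
\]
It is the sum of a continuous function and of a combination of logarithms of norms of sections, so $\psi\in L^p_{\mathrm{loc}}$ for every $p<\infty$. Applying $\lambda_+^{-n}(f^n)^*$ gives
\begin{equation}\label{eq:pos}
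T^++(\lambda_+\lambda_-)^{-n}T^-+\lambda_+^{-n}m\pi^*\omega_B+\ddc(\lambda_+^{-n}\psi\circ f^n)\geq0.
\end{equation}
On $\pi^{-1}(U)$, the Jacobian of $f^{-1}$ with respect to a fixed volume form is bounded by a constant $J$. A change of variables gives $\|\psi\circ f^n\|_{L^p}\leq J^{n/p}\|\psi\|_{L^p}$ on this set. Choosing $p\geq1$ with $J^{1/p}<\lambda_+$, we see that $\lambda_+^{-n}\psi\circ f^n\to0$ in $L^p(\pi^{-1}(U))$. Letting $n\to+\infty$ in \eqref{eq:pos} yields $T^+\geq0$. The case of $T^-$ is symmetric.
\end{proof}

These currents do not depend on the choices made. Indeed, suppose that $R=T^\pm+\ddc w$ has continuous local potentials and the same invariance as $T^\pm$. Then $w$ is continuous, hence bounded on each $\pi^{-1}(U)$, and $R-T^\pm=\ddc(\lambda_\pm^{-n}w\circ f^{\pm n})\to0$.

We put $T\coloneqq T^++T^-$. Having continuous local potentials, $T^\pm$ and $T$ can be pulled back by any holomorphic map, by composing the potentials with it.

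\section{Geometric canonical height functions}

\begin{prop}\label{prop:height}
The limits $\hhat_f^\pm(\sigma)$ exist and are equal to
\[
\mu^\pm(\sigma)\coloneqq\int_{\Lambda_\sigma}\sigma^*T^\pm\wedge\omega_B^{b-1}\geq0.
\]
There is $C_f>0$ such that, for every marked point $\sigma$,
\begin{equation}\label{eq:can}
|\hhat_f^\pm(\sigma)-h^\pm(\sigma)|\leq C_f,\qquad\hhat_f^\pm(f^{\pm1}\circ\sigma)=\lambda_\pm\hhat_f^\pm(\sigma),
\end{equation}
and these two properties characterize $\hhat_f^\pm$. A marked point $\sigma$ is stable if and only if $\sigma^*T=0$ on $\Lambda_\sigma$.
\end{prop}

\begin{proof}
Let $\kappa\colon\R\to\R$ be smooth and convex, with $\kappa=0$ on $(-\infty,0]$ and $\kappa'=1$ on $[1,+\infty)$. For $r>0$, define a function and a form, both smooth on $B$, by
\[
\chi_r\coloneqq\frac{\kappa(2r-\rho)-\kappa(r-\rho)}{r},\qquad R_r\coloneqq m\omega_B+\ddc\kappa(r-\rho).
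\]
Then $0\leq\chi_r\leq1$, with $\chi_r=1$ on $\{\rho\leq r-1\}$ and $\chi_r=0$ on $\{\rho\geq2r\}$. Since $\kappa''\geq0$ and $\kappa'\leq1$, the form $R_r$ is semipositive. Moreover,
\[
\int_BR_r\wedge\omega_B^{b-1}=mM^b,\qquad\ddc\chi_r=\frac{R_{2r}-R_r}{r}.
\]

Let $B'\to B$ be a smooth projective birational model on which $\sigma$ is a morphism, and pull these objects back to $B'$. We have $|g^\pm\circ\sigma|\leq2C_0r$ on the support of $\chi_r$, so integration by parts gives
\[
\left|\int_{B'}\chi_r\,\sigma^*(T^\pm-\omega^\pm)\wedge\omega_B^{b-1}\right|
=\left|\int_{B'}(g^\pm\circ\sigma)\,\frac{R_{2r}-R_r}{r}\wedge\omega_B^{b-1}\right|\leq4C_0mM^b.
\]
Call the last number $C_f$ and let $r\to+\infty$. The term in $\omega^\pm$ tends to $h^\pm(\sigma)$. The term in $T^\pm$ tends to $\mu^\pm(\sigma)$, because a positive closed $(1,1)$-current with locally bounded potentials has no mass on proper analytic subsets \cite[Chapter III]{Demailly}. Thus $|\mu^\pm-h^\pm|\leq C_f$.

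By the invariance of $T^\pm$, the function $\mu^\pm$ also has the second property in \eqref{eq:can}. Any function with both properties differs from $\lambda_\pm^{-n}h^\pm(f^{\pm n}\circ\sigma)$ by $O(\lambda_\pm^{-n})$, so it is the limit $\hhat_f^\pm$. The last assertion holds because a positive current of mass zero vanishes.
\end{proof}

\section{Sparsity of stable marked points}

\subsection{A parameter space}
By \eqref{eq:hA} and \eqref{eq:can}, we can fix an integer $\ell\geq1$ such that
\begin{equation}\label{eq:ell}
\sigma\not\subset\Bp\ \text{ and }\ \hhat_f(\sigma)\leq1\quad\Longrightarrow\quad h_A(\sigma)\leq\ell.
\end{equation}
Let $P$ be the projective space of non-zero tuples $v=(v_0,\dots,v_N)$ of elements of $H^0(B,\ell M)$, up to scalars. Each $v\in P$ defines a rational map
\[
\sigma_v\coloneqq[v_0:\dots:v_N]\colon B\dashrightarrow\Pbb^N,
\]
that is, a point of $\Pbb^N(K)$. It is a marked point when it belongs to $X_\eta\subset\Pbb^N_K$. Different tuples may define the same map; this will cause no trouble.

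\begin{lem}\label{lem:param}\leavevmode
\begin{enumerate}
\item If $\sigma_v$ is a marked point, then $h_A(\sigma_v)\leq\ell M^b$.
\item If $\sigma$ is a marked point with $h_A(\sigma)\leq\ell$ and $t\in\Lambda_\sigma$, then $\sigma=\sigma_v$ for some $v\in P$ with $v(t)\neq0$.
\item If $G\subset\Pbb^N_K\times\Pbb^N_K$ is Zariski closed, then $\{(v,w)\mid(\sigma_v,\sigma_w)\in G(K)\}$ is Zariski closed in $P\times P$. The same holds with a single factor.
\end{enumerate}
\end{lem}

\begin{proof}
A marked point $\sigma$ is regular in codimension one on $B$. If $H$ is a hyperplane not containing its image, then $\sigma^*H$ is an effective divisor on $B$, of degree $h_A(\sigma)$ in the embedding defined by $M$.

(1) The divisor $\sigma_v^*H$ is at most the divisor of a non-zero linear combination of the $v_i$, which has degree $\ell M^b$.

(2) Choose coordinates $y_i$ on $\Pbb^N$ so that $\sigma(t)\notin H\coloneqq\{y_0=0\}$. A component of $\sigma^*H$ of degree $e$ does not contain $t$, so it lies on a hypersurface of degree at most $e$ which avoids $t$: take the cone over it with a general vertex, as in \cite{MumfordQ}. Multiply the equations of these hypersurfaces, with multiplicities, and raise the degree to $\ell$ with a linear form not vanishing at $t$. This gives $v_0\in H^0(B,\ell M)$ with $v_0(t)\neq0$ and $\dv(v_0)\geq\sigma^*H$. The rational sections $v_i\coloneqq v_0\cdot\sigma^*(y_i/y_0)$ have no poles, and $\sigma=\sigma_v$.

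(3) View $H^0(B,\ell M)$ as a finite-dimensional $\C$-subspace of $K$. Substituting $v$ and $w$ in an equation of $G$ gives a bihomogeneous polynomial in the complex coordinates of $v$ and $w$, with coefficients in $K$. Expanding the coefficients in a $\C$-basis of $K$ turns its vanishing into finitely many bihomogeneous equations over $\C$.
\end{proof}

\subsection{Stable marked points}
Let $\Sigma_0$ be the set of stable marked points not contained in $\Bp$. It is invariant under $f$ and $f^{-1}$. Put
\[
Z\coloneqq\{v\in P\mid\sigma_v\in\Sigma_0\}.
\]

\begin{prop}\label{prop:gap}
Assertion \textup{(1)} of Theorem~\ref{thm:main} holds, and $Z$ is locally closed in $P$ for the Zariski topology.
\end{prop}

\begin{proof}
Let $P_n$ be the set of $v\in P$ such that $\sigma_v$ is a marked point and each $f^j\circ\sigma_v$, $|j|\leq n$, is of the form $\sigma_w$. Apply Lemma~\ref{lem:param}(3) to the graphs of the $f_\eta^j$ and project to the first factor. As $P$ is projective, we find that $P_n$ is Zariski closed. The sequence $(P_n)$ decreases, so it is constant from some index $n_0$ on.

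If $v\in P_{n_0}$, then $h_A(f^j\circ\sigma_v)\leq\ell M^b$ for all $j\in\Z$, by Lemma~\ref{lem:param}(1). Choosing $a>0$ so that both divisors $aA-D^\pm$ are ample, we have
\begin{equation}\label{eq:upper}
h^\pm\leq a\,h_A.
\end{equation}
Hence $\sigma_v$ is stable.

Put $\varepsilon_f\coloneqq\max(\lambda_+,\lambda_-)^{-n_0}$, and let $\sigma\not\subset\Bp$ satisfy $\hhat_f(\sigma)<\varepsilon_f$. For $|j|\leq n_0$ we have $f^j\circ\sigma\not\subset\Bp$ and
\[
\hhat_f(f^j\circ\sigma)=\lambda_+^j\hhat_f^+(\sigma)+\lambda_-^{-j}\hhat_f^-(\sigma)\leq1.
\]
By \eqref{eq:ell} and Lemma~\ref{lem:param}(2), we can write $\sigma=\sigma_v$, and every such $v$ lies in $P_{n_0}$. Thus $\sigma$ is stable. This also shows that $Z=\{v\in P_{n_0}\mid\sigma_v\not\subset\Bp\}$, which is locally closed by Lemma~\ref{lem:param}(3).

Finally, if $\sigma\not\subset\Bp$ and $\hhat_f^+(\sigma)=0$, then $\hhat_f(f^n\circ\sigma)=\lambda_-^{-n}\hhat_f^-(\sigma)$ is less than $\varepsilon_f$ for large $n$, and so $\hhat_f^-(\sigma)=0$. The converse is symmetric.
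\end{proof}

Consider the quasi-projective set and the morphism
\[
W\coloneqq\{(v,t)\in Z\times\Lambda\mid v(t)\neq0\},\qquad\mathrm{ev}\colon W\to X,\quad\mathrm{ev}(v,t)\coloneqq\sigma_v(t).
\]
By \eqref{eq:ell} and Lemma~\ref{lem:param}(2), the pairs $(\sigma,t)$ with $\sigma\in\Sigma_0$ and $t\in\Lambda_\sigma$ are exactly the pairs $(\sigma_v,t)$ with $(v,t)\in W$.

The next lemma expresses that a semipositive hermitian matrix with a zero diagonal entry vanishes on the whole corresponding row. We denote the unit disk by $\Delta$.

\begin{lem}\label{lem:psh}
Let $u(c,t)$ be a continuous plurisubharmonic function on $\Delta\times\Delta^b$ which is pluriharmonic in $t$ for each $c$. Then $u(c,t)-u(c,0)$ is pluriharmonic in $(c,t)$.
\end{lem}

\begin{proof}
By the Poisson formula, the derivatives of $u$ with respect to $t$ are continuous in $(c,t)$. We have $u_{t_j\bar t_k}=0$ for all $j,k$. Evaluating the complex Hessian of $u$ on $\partial_c+\zeta\partial_{t_j}$, we see that the distribution $u_{c\bar c}+2\operatorname{Re}(\zeta u_{t_j\bar c})$ is positive for every $\zeta\in\C$. This forces $u_{t_j\bar c}=0$. The functions $u_{t_j}$ are therefore holomorphic in $(c,t)$, and
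\[
u(c,t)-u(c,0)=2\operatorname{Re}\int_0^1\sum_jt_j\,u_{t_j}(c,xt)\,dx
\]
is the real part of a holomorphic function.
\end{proof}

\begin{prop}\label{prop:meet}
A stable marked point $\sigma$ meets only finitely many elements of $\Sigma_0$.
\end{prop}

\begin{proof}
These elements are the $\sigma_v$ with $(v,t)$ in the quasi-projective set
\[
I\coloneqq\{(v,t)\in W\mid t\in\Lambda_\sigma,\ \sigma_v(t)=\sigma(t)\}.
\]
It has finitely many irreducible components, and any two points of a component lie on an irreducible curve in it. So it suffices to consider a smooth connected algebraic curve $C$ with a morphism $c\mapsto(v_c,\tau(c))$ to $I$, and to prove that $\sigma_c\coloneqq\sigma_{v_c}$ is independent of $c$. Put
\[
\Omega\coloneqq\{(c,t)\in C\times\Lambda\mid v_c(t)\neq0\},\qquad\Phi\colon\Omega\to X,\quad\Phi(c,t)\coloneqq\sigma_c(t).
\]
The fiber $\Omega_c$ of $\Omega$ over $c$ is a Zariski open subset of $\Lambda$ containing $\tau(c)$. In particular, it is connected.

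\smallskip
\emph{Step 1: the current $S\coloneqq\Phi^*T$ is zero.} On a coordinate polydisk $\Delta\times\Delta^b\subset\Omega$, write $S=\ddc u$ with $u$ continuous and plurisubharmonic. Since $\sigma_c^*T=0$ for every $c$, Lemma~\ref{lem:psh} shows that $u(c,t)-u(c,0)$ is pluriharmonic. Within the polydisk, $\supp S$ is thus a union of slices $\{c\}\times\Delta^b$. It follows that $\supp S\cap\Omega_c$ is open and closed in $\Omega_c$, for every $c\in C$.

Now fix $c_0\in C$ and center the polydisk at $(c_0,\tau(c_0))$. We have $\Phi(c,\tau(c))=\sigma(\tau(c))$ and $\sigma^*T=0$, so $c\mapsto u(c,\tau(c))$ is harmonic near $c_0$. Then $c\mapsto u(c,0)$ is harmonic near $c_0$ too, and $(c_0,\tau(c_0))\notin\supp S$. By connectedness, $\supp S$ does not intersect $\Omega_{c_0}$. As $c_0$ is arbitrary, $S=0$.

\smallskip
\emph{Step 2: the family is constant.} Let $c_0,c_1\in C$. By Lemma~\ref{lem:base}, there is $i$ with $\sigma_{c_0}\not\subset\supp E_i$. Take any $t$ in the dense open subset of $\Omega_{c_0}\cap\Omega_{c_1}$ where $\sigma_{c_0}(t)\notin\supp E_i$. The map $c\mapsto\Phi(c,t)$ extends to a morphism $\gamma\colon\overline C\to X_t$ on the smooth completion of $C$. By Step~1, the measure $\gamma^*T$ is supported on a finite set. Its potentials are continuous, so it is zero. Since $T=\omega^++\omega^-+\ddc(g^++g^-)$, relation \eqref{eq:dec} gives
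\[
0=\int_{\overline C}\gamma^*T=\deg\gamma^*D=\delta\deg\gamma^*A+\deg\gamma^*E_i\geq\delta\deg\gamma^*A.
\]
Therefore $\gamma$ is constant, and $\sigma_{c_0}(t)=\sigma_{c_1}(t)$. This holds for $t$ in a dense open set, so $\sigma_{c_0}=\sigma_{c_1}$.
\end{proof}

\begin{prop}\label{prop:sparse}
If the images of the stable marked points have Zariski dense union in $X$, then $(\pi,f)$ is birationally isotrivial.
\end{prop}

\begin{proof}
We use the Zariski topology. For $j=1,2$, let $Y_j$ be the set of points of $X$ which lie on the images of at least $j$ distinct elements of $\Sigma_0$. Both sets are $f$-invariant. They are constructible by Chevalley's theorem: $Y_1=\mathrm{ev}(W)$, and $Y_2$ consists of the points $\mathrm{ev}(v,t)=\mathrm{ev}(w,t)$ with $\sigma_v\neq\sigma_w$, an open condition by Lemma~\ref{lem:param}(3). Since $\Bp\neq X$, the assumption says that $Y_1$ is dense.

The set $Y_2$ is not dense. Otherwise it would contain a non-empty open set, and some $\sigma\in\Sigma_0$ would satisfy $\sigma(t)\in Y_2$ for all $t$ in a dense open subset of $\Lambda$. But by Proposition~\ref{prop:meet}, only finitely many other elements of $\Sigma_0$ meet $\sigma$, and each of them agrees with $\sigma$ on a nowhere dense set.

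Choose an irreducible component $Z_1$ of $Z$ such that $\mathrm{ev}$ is dominant on $W\cap(Z_1\times\Lambda)$. Let $W_1$ be the dense open subset of the latter where $\mathrm{ev}$ takes its values outside $\overline{Y_2}$. Then $\mathrm{ev}(W_1)$ lies in $Y\coloneqq Y_1\setminus Y_2$ and contains a dense open set $U\subset X$. For $t$ in the dense open set $\pi(U)\subset\Lambda$, the fiber $W_{1,t}$ is a dense open subset of $Z_1$, and $\mathrm{ev}(\cdot,t)$ maps it dominantly to $X_t$.

For $t_1,t_2\in\pi(U)$, put
\[
\Gamma\coloneqq\{(\sigma(t_1),\sigma(t_2))\mid\sigma\in\Sigma_0,\ t_1,t_2\in\Lambda_\sigma\}\cap(Y\times Y)\subset X_{t_1}\times X_{t_2}.
\]
This set is invariant under $f_{t_1}\times f_{t_2}$. It is constructible, as it consists of the pairs $(\mathrm{ev}(v,t_1),\mathrm{ev}(w,t_2))\in Y\times Y$ with $\sigma_v=\sigma_w$. Its two projections are injective, because a point of $Y$ lies on a single element of $\Sigma_0$. They are dominant, as one sees by letting $v=w$ range over $W_{1,t_1}\cap W_{1,t_2}$.

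It follows that $\overline\Gamma$ has exactly one irreducible component of dimension $\dim X_{t_1}$, and that this component is generically one-to-one over each factor. In characteristic zero, it is then the graph of a birational map $\phi\colon X_{t_1}\dashrightarrow X_{t_2}$. Its invariance means that $\phi\circ f_{t_1}=f_{t_2}\circ\phi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Two consequences}
We finish with the applications, which correspond to \cite[Corollaries 4.8 and 4.9]{Zhang} and are deduced along the same lines.

\begin{cor}\label{cor:surface}
Suppose that the fibers are surfaces. Then every marked point contained in $\Bp$ is stable. If the family is not birationally isotrivial, then $\Sigma_0$ is finite, and a marked point $\sigma\not\subset\Bp$ is stable if and only if it is periodic. For fibers with nef canonical class, such as K3 surfaces, it is enough to assume that the maps $f_t$, for general $t$, are not all conjugate by isomorphisms.
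\end{cor}

\begin{proof}
Periodic marked points are stable by \eqref{eq:can}. Let $C$ be an irreducible periodic curve in $X_\eta\otimes\overline K$, with normalization $\widetilde C$. An iterate of $f$ acts on $\widetilde C$ and multiplies the class of $D^\pm|_{\widetilde C}$ by a positive number other than $1$. An automorphism of $\widetilde C$ preserves degrees and has finite order on $\mathrm{Pic}^0(\widetilde C)$, so $D^\pm|_{\widetilde C}\sim_\R0$. Hence $C$ lies in $\Bp(D_\eta)$, and the Weil heights $h^\pm$ are bounded on $C$, so that the marked points on $C$ are stable. Over $\overline K$, the invariant set $\Bp(D_\eta)$ is a union of periodic curves and periodic points. This proves the first assertion.

If the family is not birationally isotrivial, the closure of $\Sigma_0$ in $X_\eta\otimes\overline K$ is a proper invariant closed set. A curve in it would be periodic, hence contained in $\Bp(D_\eta)$, and would contain points of $\Sigma_0$. This is impossible, so $\Sigma_0$ is finite and its elements are periodic. Lastly, a birational map between smooth projective surfaces with nef canonical class is an isomorphism.
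\end{proof}

In the next statement, the arithmetic degree is measured with the usual Weil height $h_A$. In \cite{Zhang} it is measured with the $A$-degree of the image of the marked point; the two quantities agree when $b=1$.

\begin{cor}\label{cor:KS}
Suppose that the family is not birationally isotrivial, and let $\sigma$ be a marked point with Zariski dense forward orbit. Then $h_A(f^n\circ\sigma)^{1/n}\to\lambda_+$ as $n\to+\infty$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\sigma$ is not contained in $\Bp$ and is not stable, so $\hhat_f^+(\sigma)>0$. By \eqref{eq:hA}, \eqref{eq:can} and \eqref{eq:upper},
\[
a^{-1}\lambda_+^n\hhat_f^+(\sigma)-O(1)\leq h_A(f^n\circ\sigma)\leq\delta^{-1}\lambda_+^n\hhat_f^+(\sigma)+O(1).\qedhere
\]
\end{proof}

\end{document}
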